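# A short proof of the Chen–Fukushima theorem on time-changed reflecting Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Fukushima proved that reflecting Brownian motion on a domain in $\mathbb R^d$, $d\ge3$, is transient if the domain contains an unbounded uniform domain. If the domain is uniform outside a ball, they also proved that a time change with finite lifetime has exactly one genuine symmetric diffusion extension without killing. We give a short proof of both statements. It uses no Sobolev extension theorem, no chains of balls, and no theory of reflected Dirichlet spaces. The geometry is handled by finding one ball bisected by a level set, and uniqueness by the inequality $1-\cos\theta\le\theta^2/2$.

## 1. The theorem

Let $D\subset\mathbb R^d$ be a domain, $d\ge3$. Write $|A|$ for Lebesgue measure, and put
$$
\mathrm{BL}(D)=\{u\in L^2_{\rm loc}(D):\nabla u\in L^2(D)\},\qquad \mathcal E(u)=\frac12\int_D|\nabla u|^2\,dx .
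$$
As in [2], we assume that the Dirichlet form $(\mathcal E,W^{1,2}(D))$ is regular on $L^2(\overline D;1_D\,dx)$. Its diffusion $X$ is reflecting Brownian motion. The extended space $W_e$ consists of the finite a.e. limits of $\mathcal E$-Cauchy sequences in $W^{1,2}(D)$.

Let $m$ be a strictly positive, continuous, integrable function on $\overline D$, and let $\mu=1_D\,m\,dx$. Let $Y$ be the time change of $X$ by the inverse of $\int_0^t m(X_s)\,ds$.

An *extension* of $Y$ is a $\mu$-symmetric right process $Z$, with lifetime $\zeta$, on a Lusin space $E$ such that:

- $\overline D$ is continuously embedded in $E$ as an open set, and $\mu(E\setminus\overline D)=0$;
- $Z$ killed at its exit time $\tau\le\zeta$ from $\overline D$ has the law of $Y$ under $\mathbf P_\mu$.

The extension is *genuine* if $\mathbf P_\mu(\tau<\zeta)>0$. It has *no killing inside* if $\mathbf P_\mu(\zeta<\infty,\ Z_{\zeta-}\in E)=0$.

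Call a domain $U$ a *cigar domain* if there is $K\ge1$ such that any $x,y\in U$ are joined by a curve $\gamma$ in $U$ with
$$
\min\{|z-x|,|z-y|\}\le K\operatorname{dist}(z,U^c)\qquad\text{for all } z\in\gamma. \tag{1}
$$
A *uniform* domain [2, Definition 2.1] is one for which $\gamma$ can also be chosen of length at most $K|x-y|$. We never use this length bound.

**Theorem.**

**(a)** If $D$ contains an unbounded cigar domain $U$, then $X$ is transient.

**(b)** If moreover $|D\setminus U|<\infty$, then
$$
\mathrm{BL}(D)=W_e\oplus\mathbb R. \tag{2}
$$

**(c)** Whenever (2) holds, $Y$ has a genuine extension $Y^*$ that is a conservative, recurrent diffusion on the one-point compactification $\overline D\cup\{\infty\}$. Every genuine extension with no killing inside has the same Dirichlet form as $Y^*$, and hence the same finite-dimensional distributions under $\mathbf P_\mu$.

The main theorem of Chen and Fukushima [2] is the case where $U$ is uniform and, in (b), $U=D\setminus\overline{B(0,r)}$. Uniqueness in (c) has the same meaning as in [2, Theorem 3.4].

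## 2. Earlier proofs and what is new

**The original proof.** In [2], parts (a) and (b) rest on four ingredients:

- Jones's extension theorem for $W^{1,2}$ [10];
- the Herron–Koskela extension theorem for $\mathrm{BL}$ [8];
- Brelot's theorem that (2) holds for $\mathbb R^d$;
- a Brownian hitting estimate, combined with the limits of quasi-continuous functions along paths.

Part (c) identifies the reflected Dirichlet space of $Y$ and then invokes Silverstein's theorem [13, Theorem 15.2] together with its proof. The sequel [4] treats several ends. It quotes (a) and (b) from [2], and derives uniqueness from the boundary theory of [3, Chapter 7].

**Other available routes.** One could deduce (a) and (b) from Hurri-Syrjänen's Sobolev–Poincaré inequality for unbounded John domains [9]. That inequality rests on the bounded case and on an exhaustion by bounded John domains [14]. In (c), one could replace Silverstein's theorem by Schmidt's construction of the "active main part" of a Dirichlet form and his maximality theorem for it [12, Theorem 3.19]; see also [11]. These routes move the work into the cited theorems.

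**This proof.** None of the results above is used. Two short arguments take their place.

1. Lemma 1 bounds $|u(x)-u(y)|$ by Riesz potentials of $|\nabla u|$. Such bounds are classical on bounded John domains (Reshetnyak, Martio; see [7]), and are usually proved by chaining or by an integral representation. We use one ball for each level set. This works directly from (1), on bounded and unbounded domains alike.
2. Lemma 3 is the case of the Silverstein–Schmidt theorem that we need. A single trigonometric identity gives both weak differentiability and the sharp energy bound, with no auxiliary forms to construct.

The contribution is the proof. As by-products, the length bound is dropped, $D\setminus U$ need only have finite volume, and the competing extension need not have continuous paths.

**Borrowed ideas.** Half-filled balls are familiar from proofs of Gustin's boxing inequality [6]. Combining coarea with isoperimetry goes back to Federer–Fleming and Maz'ya. Our trigonometric identity is a variant of Schmidt's use of $\mathcal E(\varphi u)-\mathcal E(\varphi u^2,\varphi)$. The cutoff argument, the construction of $Y^*$ and the final codimension-one step follow [2].

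## 3. Standard facts

We use two facts about level sets [1, Chapter 3]. Let $u\in W^{1,1}_{\rm loc}(U)$. For a.e. $t$, the set $\{u>t\}$ has locally finite perimeter in $U$. Let $\sigma_t$ be its perimeter measure.

- **Coarea formula.** For Borel $h\ge0$, we have $\int_U h|\nabla u|\,dx=\int_{\mathbb R}\int_U h\,d\sigma_t\,dt$.
- **Isoperimetry in a ball.** If $\{u>t\}$ fills exactly half of an open ball $B\subset U$ of radius $\rho$, then $\sigma_t(B)\ge c_d\,\rho^{d-1}$, where $c_d>0$ depends only on $d$.

We also use the textbook correspondence between processes and forms, on which [2] relies as well.

**(F1)** Let $(Q,\mathcal G)$ be a Dirichlet form with semigroup $P_t$. Then $Q_t(f)=t^{-1}(f-P_tf,f)$ is nonnegative and increases as $t\downarrow0$. The limit is finite exactly when $f\in\mathcal G$, and then equals $Q(f)$. The space $\mathcal G$ is stable under $f\mapsto f^\pm$, and its bounded elements are dense in the form norm [5, §§1.3–1.4].

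**(F2)** $X$ is transient if and only if $0$ is the only element of $W_e$ with zero energy. In that case $\mathbf E_x\int_0^\infty f(X_s)\,ds<\infty$ for quasi-every $x$, for each integrable $f\ge0$ [5, §§1.5–1.6 and Chapter 4].

**(F3)** The Dirichlet form of $Y$ is $(\mathcal E,\mathcal F^0)$, where $\mathcal F^0=W_e\cap L^2(\mu)$. It is regular on $\overline D$ [5, §6.2].

**(F4)** A regular, strongly local form with domain $\mathcal F$ has an associated diffusion, unique up to equivalence. Killing this diffusion on leaving an open set $G$ restricts the form to the closure of $\mathcal F\cap C_c(G)$ [5, Chapters 4 and 7].

**(F5)** If a symmetric right process with form $(Q,\mathcal G)$ has no killing inside and $1\in\mathcal G$, then $Q(1)=0$. Indeed, in the Beurling–Deny formula for this quasi-regular form, $Q(1)$ is the mass of the killing measure, which vanishes [3, §§1.5, 4.2–4.3].

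Finally, $W_e\subset\mathrm{BL}(D)$, and the energy on $W_e$ is still $\mathcal E$. To see this, let $u_n\in W^{1,2}(D)$ be $\mathcal E$-Cauchy with $u_n\to u$ a.e. On a ball $B\subset D$, let $a_n$ be the mean of $u_n$. By Poincaré's inequality, $u_n-a_n$ converges in $W^{1,2}(B)$, and hence a.e. along a subsequence. Along that subsequence $a_n$ converges too. Thus $u\in W^{1,2}(B)$ and $\nabla u=\lim\nabla u_n$.

## 4. Proof of (a) and (b)

In this section $U$ is an unbounded cigar domain, and $C$ denotes constants depending only on $d$ and $K$. For $u\in\mathrm{BL}(U)$ put
$$
V(x)=\int_U\frac{|\nabla u(w)|}{|x-w|^{d-1}}\,dw .
$$

**Lemma 1.** For all Lebesgue points $x,y\in U$ of $u$,
$$
|u(x)-u(y)|\le C\,\bigl(V(x)+V(y)\bigr).
$$

*Proof.* We may assume $u(x)<u(y)$. Let $\gamma:[0,1]\to U$ run from $x$ to $y$ and satisfy (1). Passing to a subarc, assume $\gamma(s)\notin\{x,y\}$ for $0<s<1$. For these $s$, let $B_s$ be the open ball with centre $\gamma(s)$ and radius
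$$
\rho_s=K^{-1}\min\{|\gamma(s)-x|,\,|\gamma(s)-y|\}.
$$
If $p\in\{x,y\}$ is an endpoint nearest to $\gamma(s)$, then
$$
B_s\subset U\cap B\bigl(p,(K+1)\rho_s\bigr). \tag{3}
$$

Fix $t\in(u(x),u(y))$. The set $\{u>t\}$ has density $0$ at $x$ and density $1$ at $y$. By (3), the fraction of $B_s$ that it fills tends to $0$ as $s\to0$ and to $1$ as $s\to1$. This fraction is continuous in $s$, so it equals $\frac12$ for some $s$.

Put $h(w)=|x-w|^{1-d}+|y-w|^{1-d}$. Apply (3) and isoperimetry to the half-filled ball. For a.e. $t\in(u(x),u(y))$ this gives
$$
\int_U h\,d\sigma_t\ \ge\ \bigl((K+1)\rho_s\bigr)^{1-d}\,\sigma_t(B_s)\ \ge\ c_d\,(K+1)^{1-d}.
$$
Integrate over these $t$. By the coarea formula, the integral of the left side is at most $\int_U h|\nabla u|\,dw=V(x)+V(y)$. ∎

**Lemma 2.** For each $u\in\mathrm{BL}(U)$ there is $c\in\mathbb R$ such that, for every $R>0$ and every ball $B\subset\mathbb R^d$ of radius $R$,
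$$
\|u-c\|_{L^2(U\cap B)}\le CR\,\|\nabla u\|_{L^2(U)}. \tag{4}
$$
If $u\in L^2(U)$, then $c=0$.

*Proof.* Split the kernel $|w|^{1-d}$ at $|w|=R$. The inner part has $L^1$ norm $CR$. Since $d\ge3$, the outer part has $L^2$ norm $CR^{1-d/2}$. Young's inequality for the first part and Cauchy–Schwarz for the second give
$$
\|V\|_{L^2(B)}\le C\bigl(R+|B|^{1/2}R^{1-d/2}\bigr)\|\nabla u\|_{L^2(U)}\le CR\,\|\nabla u\|_{L^2(U)}. \tag{5}
$$

The domain $U$ contains arbitrarily large balls. Indeed, by (1), a point of $\gamma$ equidistant from $x$ and $y$ has distance at least $|x-y|/(2K)$ from $U^c$. By (5), the mean of $V^2$ over a ball of radius $R$ is $O(R^{2-d})$. So there are Lebesgue points $y_n\in U$ of $u$ with $V(y_n)\to0$.

By Lemma 1, $u(y_n)$ is a Cauchy sequence, and its limit $c$ satisfies $|u-c|\le CV$ a.e. on $U$. Now (5) gives (4).

If $u\in L^2(U)$, then (4) gives $|c|\,|B|^{1/2}\le\|u\|_{L^2(U)}+O(R)$ for arbitrarily large balls $B\subset U$. Since $d/2>1$, this forces $c=0$. ∎

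**Proof of (a).** Let $u\in W_e$ have zero energy, so that $u$ is constant on $D$. Choose $u_n\in W^{1,2}(D)$ with $u_n\to u$ a.e. and $\|\nabla u_n\|_{L^2(D)}\to0$. Lemma 2 applies to $u_n|_U$ with $c=0$, so $u_n\to0$ in $L^2(B)$ for any ball $B\subset U$. Hence $u=0$, and $X$ is transient by (F2). ∎

**Proof of (b).** Given $u\in\mathrm{BL}(D)$, let $c$ be the constant of Lemma 2 for $u|_U$. Put $v=u-c$ and
$$
\chi_n(x)=(1-|x|/n)^+,\qquad v_n=\chi_n\cdot\bigl((-n)\vee v\wedge n\bigr).
$$
Each $v_n$ is bounded and has bounded support, and $v_n\to v$ a.e. The product rule gives
$$
\|\nabla v_n\|_{L^2(D)}\le\|\nabla u\|_{L^2(D)}+\frac1n\|v\|_{L^2(U\cap B(0,n))}+|D\setminus U|^{1/2}.
$$
By (4), the right side is bounded in $n$. Thus $v_n\in W^{1,2}(D)$, and by the Banach–Saks theorem the Cesàro means of a subsequence are $\mathcal E$-Cauchy. They converge a.e. to $v$, so $u-c\in W_e$. The sum in (2) is direct because $1\notin W_e$ by (a). ∎

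## 5. Proof of (c)

Assume (2). Then $W_e$ contains no nonzero constant, so $X$ is transient by (F2). Put $\mathcal F^*=\mathrm{BL}(D)\cap L^2(\mu)$. Since $\mu$ is finite, (2) gives
$$
\mathcal F^*=\mathcal F^0\oplus\mathbb R. \tag{6}
$$
The form $(\mathcal E,\mathcal F^*)$ is closed, because convergence in $L^2(\mu)$ implies convergence in $L^2_{\rm loc}(D)$. It is Markovian by the chain rule.

### Existence

By (F3), $\mathcal C=\mathcal F^0\cap C_c(\overline D)$ is a core for $\mathcal F^0$. Hence $\mathcal C+\mathbb R$ is uniformly dense in $C(\overline D\cup\{\infty\})$ and, by (6), dense in $\mathcal F^*$. So $(\mathcal E,\mathcal F^*)$ is regular on $\overline D\cup\{\infty\}$. It is strongly local, since a gradient vanishes on any open set where the function is constant.

Let $Y^*$ be its diffusion, given by (F4). It is recurrent and conservative, because $1\in\mathcal F^*$ and $\mathcal E(1)=0$.

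Every function in $\mathcal F^*\cap C_c(\overline D)$ lies in $W^{1,2}(D)$, so $\mathcal F^*\cap C_c(\overline D)=\mathcal C$. By (F3) and (F4), $Y^*$ killed on leaving $\overline D$ is $Y$. The lifetime $\int_0^\infty m(X_s)\,ds$ of $Y$ is a.s. finite by (F2). So $Y^*$ reaches $\infty$ a.s. from quasi-every starting point, and the extension is genuine.

### Uniqueness

Let $Z$ be any extension, and let $(Q,\mathcal G)$ be its Dirichlet form on $L^2(\mu)$. The approximating forms of (F1) for $Z$ and for $Y$ are
$$
\begin{aligned}
Q_t(f)&=\tfrac1t\Bigl(\|f\|_{L^2(\mu)}^2-\mathbf E_\mu\bigl[f(Z_0)f(Z_t);\,t<\zeta\bigr]\Bigr),\\
\mathcal E_t(f)&=\tfrac1t\Bigl(\|f\|_{L^2(\mu)}^2-\mathbf E_\mu\bigl[f(Z_0)f(Z_t);\,t<\tau\bigr]\Bigr).
\end{aligned}
$$
Since $\tau\le\zeta$,
$$
Q_t(f)\le\mathcal E_t(f)\qquad\text{for } f\ge0. \tag{7}
$$
By symmetry, $\mathbf E_\mu[f(Z_t)^2;\,t<\zeta]=\mathbf E_\mu[f(Z_0)^2;\,t<\zeta]\le\|f\|^2_{L^2(\mu)}$. Expanding the square therefore gives, for every $f\in L^2(\mu)$,
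$$
\tfrac1{2t}\,\mathbf E_\mu\bigl[(f(Z_t)-f(Z_0))^2;\,t<\zeta\bigr]\le Q_t(f). \tag{8}
$$

**Lemma 3.** $\mathcal G\subset\mathcal F^*$, and $\mathcal E\le Q$ on $\mathcal G$.

*Proof.* First let $u\in\mathcal G$ with $|u|\le1$. Take $\varphi\in C_c^\infty(D)$ with $0\le\varphi\le1$. The addition formula for the cosine gives
$$
\begin{aligned}
&\mathcal E_t(\varphi\cos u)+\mathcal E_t(\varphi\sin u)-\mathcal E_t(\varphi)\\
&\qquad=\tfrac1t\,\mathbf E_\mu\Bigl[\varphi(Z_0)\varphi(Z_t)\bigl(1-\cos(u(Z_t)-u(Z_0))\bigr);\,t<\tau\Bigr]\ \le\ Q(u).
\end{aligned} \tag{9}
$$
The inequality follows from $1-\cos\theta\le\theta^2/2$, (8) and (F1).

Since $\varphi\in\mathcal F^0$, (9) and (F1) show that $\varphi\cos u$ and $\varphi\sin u$ lie in $\mathcal F^0\subset\mathrm{BL}(D)$. As $\varphi$ is arbitrary, $\sin u\in W^{1,2}_{\rm loc}(D)$. Since $|u|\le1<\pi/2$, also $u=\arcsin(\sin u)\in W^{1,2}_{\rm loc}(D)$. We may therefore compute
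$$
|\nabla(\varphi\cos u)|^2+|\nabla(\varphi\sin u)|^2-|\nabla\varphi|^2=\varphi^2|\nabla u|^2 .
$$
Letting $t\downarrow0$ in (9) gives $\frac12\int_D\varphi^2|\nabla u|^2\,dx\le Q(u)$. Letting $\varphi\uparrow1$ gives $u\in\mathcal F^*$ and $\mathcal E(u)\le Q(u)$.

By scaling, the same holds for all bounded $u\in\mathcal G$. These are dense in $\mathcal G$ and $(\mathcal E,\mathcal F^*)$ is closed, so it holds for all $u\in\mathcal G$. ∎

By Lemma 3, $N=(Q-\mathcal E)^{1/2}$ is a seminorm on $\mathcal G$. If $0\le f\in\mathcal F^0$, then (7) and (F1) give $f\in\mathcal G$ and $Q(f)\le\mathcal E(f)$, so $N(f)=0$. Writing a general $f\in\mathcal F^0$ as $f^+-f^-$ and using (6), we obtain
$$
\mathcal F^0\subset\mathcal G\subset\mathcal F^0\oplus\mathbb R,\qquad N=0\ \text{ on }\mathcal F^0 .
$$

Now suppose that $Z$ is genuine and has no killing inside. If $\mathcal G=\mathcal F^0$, then $Z$ and $Y$ have the same form, and hence the same semigroup. Then $\mathbf P_\mu(t<\zeta)=\mathbf P_\mu(t<\tau)$ for all $t$, so $\tau=\zeta$ a.s. This contradicts genuineness.

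Therefore $\mathcal G=\mathcal F^0\oplus\mathbb R=\mathcal F^*$. By (F5), $N(1)=0$, so $N$ vanishes on all of $\mathcal G$. Thus $(Q,\mathcal G)=(\mathcal E,\mathcal F^*)$. The processes $Z$ and $Y^*$ have the same semigroup on $L^2(\mu)$, and so the same finite-dimensional distributions under $\mathbf P_\mu$. This proves (c). ∎

**Remark.** In [2], the hypothesis of (c) is stated as two conditions: transience (A.2), and the Liouville property (A.3) that every $h\in\mathrm{BL}(D)$ which is $\mathcal E$-orthogonal to $W_e$ is constant. Together they are equivalent to (2).

Indeed, we saw that (2) implies transience. If also $h=f+c$ with $f\in W_e$ is orthogonal to $W_e$, then $\mathcal E(h)=\mathcal E(h,f)=0$, so $h$ is constant. Conversely, transience makes $(W_e,\mathcal E)$ a Hilbert space, and orthogonal projection onto it, together with (A.3), gives (2).
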